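\documentclass[10pt,letterpaper]{article}
\usepackage[left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage[colorlinks]{hyperref}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SynSp}{\mathrm{SynSp}}
\newcommand{\CycSyn}{\mathrm{CycSyn}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\bMap}{\mathbf{Map}}
\newcommand{\bi}{\mathrm{bi}}
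\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\tCp}{\mathrm{t}C_p}
\newcommand{\tT}{\mathrm{t}\bT}
\newcommand{\hS}{\mathrm{h}S^1}
\newcommand{\tS}{\mathrm{t}S^1}
\newcommand{\BS}{\mathrm{B}S^1}
\newcommand{\At}{\widetilde{A}}
\newcommand{\we}{\simeq}
\newcommand{\sleq}{\preccurlyeq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
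\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Universal synthetic lifts of cyclotomic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every connective cyclotomic $\bE_n$-ring, $1\leq n\leq\infty$, has a universal lift to an $\bE_n$-algebra in the cyclotomic synthetic spectra of Antieau and Riggenbach. The lift is fully faithful, lax symmetric monoidal, and defined for all primes at once. For $\THH$ of a chromatically quasisyntomic $\bE_2$-ring it is the even filtration, which therefore carries a unique cyclotomic synthetic structure. The even filtration on $\THH(\bZ[x,y]/(x,y)^2)$ carries none.
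\end{abstract}

\tableofcontents

\section{Introduction}

The topological Hochschild homology of an $\bE_{n+1}$-ring $R$ is an $\bE_n$-algebra in cyclotomic spectra~\cite{ns}. For $p$-quasisyntomic commutative rings, Bhatt, Morrow, and Scholze~\cite{bms2} equipped $\THH(R;\bZ_p)$ with a motivic filtration, which Hahn, Raksit, and Wilson~\cite{hrw} extended to chromatically $p$-quasisyntomic $\bE_\infty$-rings.

Antieau and Riggenbach~\cite{ar} identified the structure carried by these filtrations. They introduced an $\infty$-category $\CycSyn$ whose objects are synthetic spectra $X$ with an action of the synthetic circle $\bT_\ev$ and an equivariant map from $X$ to its synthetic $C_p$-Tate construction. Their main theorem~\cite[Thm.~A]{ar} makes both filtrations into $\bE_\infty$-algebras in $\CycSyn$. The proof descends the structure from even cyclotomic $\bE_\infty$-rings, so it needs commutativity and a supply of even covers.

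In this paper we replace descent by a universal property, which needs neither. For a set $\Pi$ of primes, let $\CycSyn_\Pi$ and $\CycSp_\Pi$ be the $\infty$-categories of cyclotomic synthetic spectra and cyclotomic spectra with one Frobenius for each $p\in\Pi$. Thus $\CycSyn=\CycSyn_{\{p\}}$, while taking all primes gives the integral theory. Write $|X|$ for the underlying object of a filtered object $X$.

Call a synthetic spectrum $X$ with $\bT_\ev$-action {\bfseries tame} if $\gr^iX=0$ for $i\ll0$ and if, for every $i$, the spectrum $\gr^i(X\otimes\MU_\ev)^{\bT_\ev}$ and all of its $p$-completions are $2i$-truncated. For a filtration on $\THH(R)$, this asks that the resulting prismatic cohomology relative to $\MU$ lie in non-negative cohomological degrees. The filtrations of~\cite{bms2,hrw} are tame.

\begin{introthm}\label{thm:A}
Let $1\leq n\leq\infty$ and let $A$ be a connective $\bE_n$-algebra in $\CycSp_\Pi$. There is a tame $\bE_n$-algebra $\F^\star_\mot A$ in $\CycSyn_\Pi$, with underlying object $A$, such that
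$$\Map_{\Alg_{\bE_n}(\CycSyn_\Pi)}(\F^\star_\mot A,G)\longrightarrow\Map_{\Alg_{\bE_n}(\CycSp_\Pi)}(A,|G|)$$
is an equivalence for every tame $\bE_n$-algebra $G$. The filtration is complete and $\gr^i_\mot A=0$ for $i<0$. The functor $\F^\star_\mot$ is fully faithful and lax symmetric monoidal, and it commutes with decreasing $n$ and with shrinking $\Pi$.
\end{introthm}

In particular, the filtration and its $\bT_\ev$-action depend only on the $\bE_1$-ring with circle action underlying $A$, and every Frobenius on $A$ lifts uniquely. The theorem applies to $\THH(R)$ for every connective $\bE_2$-ring $R$, without completion. A version for modules (Variant~\ref{var:modules}) lifts every connective cyclotomic spectrum, and so covers $\bE_1$-rings $R$ as well.

Next, we identify the filtration. Let $\F^\star_\ev$ be Pstr\k{a}gowski's even filtration of $\bE_1$-rings~\cite{pst}. Whether $R$ is chromatically quasisyntomic depends only on the ring $\MU_*R$, so the notion makes sense for $\bE_2$-rings (Definition~\ref{def:cqsyn}). As in~\cite{hrw}, we include connectivity in it.

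\begin{introthm}\label{thm:B}
Let $1\leq n\leq\infty$ and let $R$ be a chromatically $p$-quasisyntomic $\bE_{n+1}$-ring.
\begin{enumerate}
\item[{\em (a)}] There is a natural equivalence $(\F^\star_\mot\THH(R))^\wedge_p\we(\F^\star_\ev\THH(R))^\wedge_p$ of synthetic $\bE_n$-algebras.
\item[{\em (b)}] The space of lifts of $(\F^\star_\ev\THH(R))^\wedge_p$ to an $\bE_n$-algebra in $\CycSyn$ compatible with the cyclotomic structure of $\THH(R;\bZ_p)$ is contractible.
\item[{\em (c)}] If $n=\infty$, this lift is the one constructed in~\cite[Thm.~A]{ar}.
\end{enumerate}
If $R$ is chromatically quasisyntomic, then {\em (a)} and {\em (b)} hold without completion and for any set of primes.
\end{introthm}

Examples include the $\bE_4$-ring $\BP$~\cite{bm-bp}, the $\bE_3$-forms of $\BP\langle m\rangle$~\cite{hw}, and Ravenel's $\bE_2$-rings $X(m)$.

The most direct strengthening of~\cite[Thm.~A]{ar} would say that the even filtration on $\THH(R)$ is always cyclotomic synthetic. This is false, already for ordinary commutative rings, so a theorem without hypotheses must use another filtration.

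\begin{introthm}\label{thm:C}
Let $R$ be $\bZ[x,y]/(x,y)^2$ or $\bZ[S^1]$. The circle action on $\THH(R)$ does not lift to a $\bT_\ev$-action on $\F^\star_\ev\THH(R)$, nor on its $p$-completion for any prime $p$.
\end{introthm}

We do not determine exactly for which $R$ such a lift exists. Connectivity is needed in Theorem~\ref{thm:A}, in the sense made precise in Example~\ref{ex:nonconnective}.

Finally, the bounds on syntomic cohomology of~\cite[Thm.~5.1]{ammn} and~\cite[Thm.~F]{ar} turn out to hold for all connective cyclotomic rings, whether or not they come from $\THH$.

\begin{introcor}\label{cor:D}
Let $A$ be a connective $\bE_1$-algebra in $\CycSp_{\{p\}}$. The synthetic $\TC$ of $(\F^\star_\mot A)^\wedge_p$ is a complete exhaustive filtration on $\TC(A;\bZ_p)$. Its $i$th graded piece vanishes for $i<0$ and lies in $\mathrm{D}(\bZ_p)_{[i-1,2i]}$ for $i\geq0$.
\end{introcor}

The filtration is defined as a left adjoint on $\bE_1$-rings with circle action. Two closure properties of tame objects then give Theorem~\ref{thm:A}. Tate constructions are tame in non-negative weights, which produces the Frobenius. Centralizers are too, which produces the higher multiplicative structure. For Theorem~\ref{thm:B}, we use an even module built from equivariant even cells in place of an even cover.

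Besides~\cite{ar}, the closest earlier work is as follows. Hahn, Raksit, and Wilson ask in~\cite[Sec.~1.3]{hrw} whether their filtered Frobenius exists for more rings. Their filtration for modules treats $\bE_1$-$\MU$-algebras relative to $\THH(\MU)$; see~\cite{angelini-knoll}. Work of Pstr\k{a}gowski and Raksit on prismatic cohomology of $\bE_2$-rings is announced in~\cite{pst}, and Wagner~\cite{wagner} uses synthetic circle actions for certain $\bE_2$-algebras over $\mathrm{ku}$. Universal properties of a different kind, phrased in terms of $R$, are proved for the HKR filtration by Raksit~\cite{raksit} and announced for the motivic filtration by Bachmann and Burklund (see~\cite[Sec.~1]{ar}). The modules of Section~\ref{sec:thh} are modeled on the covers of~\cite[Sec.~4.2]{hrw}.

\section{Tame synthetic circle actions}

In this section, we fix notation, establish the closure properties of tame objects, and study their Tate constructions.

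\subsection{Synthetic spectra and the even filtration}

\begin{notation}[Filtered objects]
Filtrations are decreasing, with terms $\F^iX$ and colimit $|X|$. We set $\F^i(X(k))=\F^{i-k}X$ and $X\{k\}=X(k)[2k]$. The cofiber $X/\tau$ of $\tau\colon X(-1)\to X$ has $\F^i(X/\tau)=\gr^iX$. We let $\Gamma X$ be the fiber of the map from $X$ to the constant filtration on $|X|$. Mapping spaces, mapping spectra, and internal mapping objects are written $\Map$, $\map$, and $\bMap$.
\end{notation}

\begin{notation}[The synthetic circle]
We use~\cite[Sec.~2]{ar}. Synthetic spectra are filtered modules over $\bS_\ev$. This ring has $\gr^i\bS_\ev=0$ for $i<0$ and $\gr^0\bS_\ev=\bZ$, and $\F^i\bS_\ev$ is $i$-connective. For an even ring $E$ we write $E_\ev=\tau_{\geq2\star}E$.

The synthetic circle $\bT=\bT_\ev$ is a bicommutative Hopf algebra lifting $\bS[S^1]$, with underlying synthetic spectrum $\bS_\ev\oplus\bS_\ev(1)[1]$. Let $\V=\SynSp_{\bT}$, with unit $\one$. The forgetful functor $u\colon\V\to\SynSp$ is conservative and symmetric monoidal. As for any Hopf algebra, it preserves internal mapping objects, so it detects invertibility. Its right adjoint is $E\mapsto E\otimes\bT^\vee$. Here and below, synthetic spectra are given the trivial action.

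We omit the subscript $\ev$ from the functors $(-)^\bT\colon\V\to\SynSp$ and $(-)^{C_p},(-)^{\tCp}\colon\V\to\V$. The functor $(-)^{C_p}$ is right adjoint to restriction $\rho(p)_*$ along the $p$th power map of $\bT$. The functor $(-)^{\tCp}$ is the cofiber of the norm map from the orbits to $(-)^{C_p}$. It is lax symmetric monoidal and vanishes on objects $X\otimes\bT$ \cite[2.63--2.67]{ar}. The constant filtrations form a copy of $\Sp^{\BS}$ in $\V$, on which these are the usual functors.
\end{notation}

\begin{definition}[Cyclotomic synthetic spectra]
An object of $\CycSyn_\Pi$ is an object $X\in\V$ with maps $\varphi_p\colon X\to X^{\tCp}$ for $p\in\Pi$. This is a lax equalizer, which is symmetric monoidal by~\cite[Const.~IV.2.1]{ns}. We define $\CycSp_\Pi$ from $\Sp^{\BS}$ in the same way. The maps $|X^{\tCp}|\to|X|^{\tCp}$ give a symmetric monoidal functor $|{-}|\colon\CycSyn_\Pi\to\CycSp_\Pi$.

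An algebra in $\CycSyn_\Pi$ is an algebra in $\V$ with algebra maps $\varphi_p$. By~\cite[Prop.~II.1.5]{ns},
\begin{equation}\label{eq:leq}
\Map_{\Alg(\CycSyn_\Pi)}(H,G)\we\mathrm{Eq}\Big(\Map_{\Alg(\V)}(H,G)\rightrightarrows\prod_{p\in\Pi}\Map_{\Alg(\V)}(H,G^{\tCp})\Big).
\end{equation}
\end{definition}

\begin{definition}[Weights]
An object $X$ has {\bfseries weights $\geq w$} if $\gr^iX=0$ for $i<w$. It is {\bfseries effective} if it has weights $\geq0$, in which case $|X|=\F^0X$. The objects of $\V$ of weights $\geq w$ form the localizing subcategory generated by the $\bT(i)$ with $i\geq w$. Hence lower bounds on weights add under tensor products. Effective objects are closed under limits and colimits. Their inclusion has a lax symmetric monoidal right adjoint $r$, with $\F^irX=\F^{\max(i,0)}X$. The same holds in $\SynSp$.
\end{definition}

\begin{definition}[Strict truncation]
A spectrum $E$ is {\bfseries strictly $m$-truncated} if $E$ and all $E^\wedge_p$ are $m$-truncated. Equivalently, $E$ is $m$-truncated and $\mathrm{Hom}(\bZ/p^\infty,\pi_mE)=0$ for all $p$. These spectra are closed under limits, extensions, direct sums, and $p$-completion. They include the $(m-1)$-truncated spectra and the $p$-complete $m$-truncated spectra.

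For a filtered object $X$, we write $X\leq c$ if $\F^iX$ is $(2i+c)$-truncated for all $i$, and $X\sleq c$ if it is strictly so. Both conditions are invariant under $X\mapsto X\{k\}$, and both imply $|X|=0$.
\end{definition}

\begin{remark}[The even filtration]\label{rem:even}
Let $A$ be an $\bE_1$-ring and $M$ a left $A$-module. Then $M$ represents a sheaf of spectra on the perfect even $A$-modules. In~\cite{pst}, $\F^i_{\ev/A}M$ is defined as the value at $A$ of the $2i$-connective cover of this sheaf, and $\F^\star_\ev A=\F^\star_{\ev/A}A$. The module is {\bfseries homologically even} if the odd homotopy sheaves vanish. We use the following facts.
\begin{enumerate}
\item[(E1)] The filtration is exhaustive and lax symmetric monoidal in $(A,M)$, and $\F^\star_\ev\bS\we\bS_\ev$ \cite[Thms.~1.3, 1.5, 1.7]{pst}.
\item[(E2)] If $M$ is even, then it is homologically even and $\F^\star_{\ev/A}M\we\tau_{\geq2\star}M$ \cite[Lem.~2.36]{pst}.
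\item[(E3)] The module $A$ is homologically even. If $M$ is homologically even, then $(\F^\star_{\ev/A}M)/\tau\leq0$. If $A$ is connective, then $\F^\star_\ev A$ is complete and $\gr^i_\ev A$ is $i$-connective, so $\F^\star_\ev A$ is effective \cite[Sec.~1, Thm.~1.7]{pst}.
\item[(E4)] Homologically even modules are closed under even shifts, extensions, and filtered colimits. On them, $\F^\star_{\ev/A}$ takes $[2]$ to $\{1\}$ and preserves extensions and filtered colimits.
\end{enumerate}
The last fact follows from the definition, as the $t$-structure on sheaves is compatible with filtered colimits.
\end{remark}

\subsection{Representation spheres}

The following description of fixed points and Tate constructions is classical for spectra. For the synthetic version, compare~\cite[Sec.~6]{annala-pst} and~\cite[Lem.~2.75]{ar}.

\begin{construction}\label{const:spheres}
Let $\lambda=\cofib(\bT\to\one)$ and $\lambda_m=\rho(m)_*\lambda$. These objects are invertible, with $u\lambda_m\we\bS_\ev\{1\}$. The map $\one\to\lambda$ becomes null after applying $u$. The map $\bT\to\rho(p)_*\bT$ induces a map $\lambda\to\lambda_p$ under $\one$, which becomes multiplication by $p$ after applying $u$. For $X\in\V$ there are cofiber sequences
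\begin{equation}\label{eq:gysin}
(X\otimes\lambda^{-1})^\bT\to X^\bT\to uX\qquad\text{and}\qquad(X\otimes\lambda_p^{-1})^\bT\to X^\bT\to u(X^{C_p}).
\end{equation}
As $\lim_mX\otimes\lambda^{-m}=0$, the object $X^\bT$ is the limit of a tower with layers $uX\{-m\}$, $m\geq0$.

The maps $X\to X\otimes\lambda^m$ induce equivalences on $(-)^{\tCp}$. Orbits preserve colimits, and $\colim_mX\otimes\lambda^m=0$. Therefore
\begin{equation}\label{eq:tate}
X^{\tCp}\we\colim_m(X\otimes\lambda^m)^{C_p}.
\end{equation}
By adjunction, $(X^{C_p})^\bT\we X^\bT$, and $X^{C_p}\otimes\xi\we(X\otimes\rho(p)_*\xi)^{C_p}$ for dualizable $\xi$. By~\eqref{eq:tate}, the same projection formula holds for $(-)^{\tCp}$.

Finally, set $X^{\tT}=\colim_m(X\otimes\lambda^m)^\bT$ and $O(X)=\cofib(X^\bT\to X^{\tT})$. Then $O(X)$ has an exhaustive increasing filtration with layers $uX\{m\}$, $m\geq1$. The canonical map $\can\colon X^\bT\to(X^{\tCp})^\bT$ factors through $X^{\tT}$.
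\end{construction}

\begin{lemma}\label{lem:bounds}
Let $X\in\V$.
\begin{enumerate}
\item[{\em (a)}] If $X\leq c$, then $X^\bT\leq c$. The same holds for $\sleq$.
\item[{\em (b)}] If $X/\tau\leq c$, then $\Gamma X\leq c-3$. If $X$ is effective, the same holds for $\sleq$.
\item[{\em (c)}] If $X/\tau\leq c$ for some $c$, then $|X^\bT|\we|X|^{\hS}$ and $|X^{\tCp}|\we|X|^{\tCp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the tower for $X^\bT$. The spectrum $|X|/\F^iX$ is a sequential colimit of extensions of the $\gr^jX$ with $j<i$, and it is a finite extension if $X$ is effective. This gives (b). By (a) and (b), $(\Gamma X)^\bT\leq c-3$, so its underlying object vanishes. This proves the first claim of (c). The second follows by~\eqref{eq:gysin} and~\eqref{eq:tate}.
\end{proof}

\subsection{Tame objects}

\begin{definition}[Tame and admissible objects]
An object $X\in\V$ is {\bfseries tame} if its weights are bounded below and $(X\otimes\MU_\ev)^\bT/\tau\sleq0$. It is {\bfseries admissible} if $rX$ is tame and $X/\tau\sleq1$.
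\end{definition}

\begin{definition}[Even complexes]
An {\bfseries even complex} is the colimit in $\V$ of a sequence $0=Q_0\to Q_1\to\cdots$ with $u(Q_k/Q_{k-1})\we\bS_\ev\{w_k\}$, which is either finite or has $w_k\to\infty$. Even complexes are closed under tensor products. By (E2) and (E4), an even cell structure on $\MU$ makes $\MU_\ev$ an even complex, whose cells other than the unit have positive weight.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $X\in\V$ have weights bounded below.
\begin{enumerate}
\item[{\em (a)}] If $X$ is tame and $Q$ is an even complex, then $X\otimes Q$ is tame and $(X\otimes Q)^\bT/\tau\sleq0$.
\item[{\em (b)}] If $X/\tau\sleq0$, then $X$ is tame. If $X$ is tame, then $X/\tau\sleq1$.
\item[{\em (c)}] Tame objects are closed under extensions, desuspensions, and $p$-completion. Effective tame objects are closed under limits.
\item[{\em (d)}] If $(X_j)$ is a family of tame objects, then $(\bigoplus_jX_j)^\bT/\tau\leq0$.
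\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\MU_\ev$-module $u(\MU_\ev\otimes Q)$ is the sum of the $\MU_\ev\{w_k\}$, because the attaching maps lie in odd homotopy groups. The tower of Construction~\ref{const:spheres} has even layers, so the generators lift to the fixed points. Hence $\MU_\ev\otimes Q\we\bigoplus_k\MU_\ev\{w_k\}$ in $\V$. After tensoring with $X/\tau$ the sum is finite in each weight, so it is also a product. Thus $X\otimes Q$ is tame.

Put $Y=X\otimes Q$. The fiber of $Y\to\Tot_m(Y\otimes\MU_\ev^{\otimes\bullet+1})$ is $Y\otimes\fib(\one\to\MU_\ev)^{\otimes m+1}$, whose weights tend to infinity. So $Y^\bT/\tau\we\Tot\big((Y\otimes\MU_\ev^{\otimes\bullet+1})^\bT/\tau\big)\sleq0$.

(b) If $X/\tau\sleq0$, then $(X\otimes\MU_\ev)/\tau\sleq0$, since each weight involves finitely many cells. Now use Lemma~\ref{lem:bounds}(a). The second claim follows from (a) and~\eqref{eq:gysin}.

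(c) On objects of weights $\geq w$, the functor $\gr^i(-\otimes\MU_\ev)$ agrees with $\gr^i(-\otimes Q)$ for a finite skeleton $Q$ of $\MU_\ev$, so it preserves limits. Hence so does the exact functor $X\mapsto(X\otimes\MU_\ev)^\bT/\tau$.

(d) The map $\bigoplus_jX_j/\tau\to\prod_jX_j/\tau$ is injective on homotopy groups, so its cofiber $C$ satisfies $C\leq1$ by (b). Thus $C^\bT\leq1$, and the fiber of $\prod_jX_j^\bT/\tau\to C^\bT$ is $\leq0$.
\end{proof}

The functors we care about do not commute with $-\otimes\MU_\ev$. The next lemma circumvents this.

\begin{lemma}[Admissibility criterion]\label{lem:criterion}
Let $\Phi\colon\SynSp\to\V$ be an exact functor with natural maps $\Phi(\one)\otimes Q\to\Phi(Q)$ which are equivalences for dualizable $Q$. Suppose that $(\Phi(Q)\otimes\xi)^\bT/\tau\sleq0$ for $\xi\in\{\one,\lambda^{-1}\}$ and every even complex $Q$ with trivial action. Then $\Phi(\one)$ is admissible. In particular, tame objects are admissible.
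\end{lemma}

\begin{proof}
By~\eqref{eq:gysin}, $\Phi(Q)/\tau\sleq1$ for all such $Q$. Put $Y=\Phi(\one)$ and let $C$ be the cofiber of $rY\otimes\MU_\ev\to\Phi(\MU_\ev)$. We claim that $C/\tau\sleq1$.

Fix $i$ and choose a finite skeleton $Q\subseteq\MU_\ev$ such that $\MU_\ev/Q$ has weights $>i$. Then $\gr^iC$ is the cofiber on $\gr^i$ of the composite
$$rY\otimes Q\to Y\otimes Q\we\Phi(Q)\to\Phi(\MU_\ev).$$
It is thus an extension of $\gr^i((Y/rY)\otimes Q)$ and $\gr^i\Phi(\MU_\ev/Q)$. Both are strictly $(2i+1)$-truncated, the first because $\gr^j(Y/rY)$ is either $\gr^jY$ or zero. This proves the claim.

Now $(rY\otimes\MU_\ev)^\bT/\tau$ is the fiber of a map from $\Phi(\MU_\ev)^\bT/\tau\sleq0$ to $C^\bT/\tau\sleq1$, so $rY$ is tame. For the last assertion, take $\Phi(Q)=X\otimes Q$ and use Lemma~\ref{lem:tame}(a).
\end{proof}

\subsection{The Tate construction}

Part (d) below is a graded form of~\cite[Lem.~II.4.2]{ns}; compare~\cite[Secs.~2.5, 3.3]{ar}.

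\begin{lemma}\label{lem:tate}
Let $X\in\V$.
\begin{enumerate}
\item[{\em (a)}] The map $X^{\tCp}\to(X^\wedge_p)^{\tCp}$ is an equivalence.
\item[{\em (b)}] If the spectra $\F^iX$ are uniformly bounded below, then $X^{\tCp}$ is $p$-complete.
\item[{\em (c)}] We have $(X^{\tCp})^\bT\we\lim_m\cofib\big((X\otimes\lambda_p^{-m})^{\tT}\to X^{\tT}\big)$.
\item[{\em (d)}] If $X$ is $p$-complete with weights bounded below, then $X^{\tT}/\tau\to(X^{\tCp})^\bT/\tau$ is an equivalence of $p$-complete objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p$ is invertible on $Y$, then $Y\otimes\lambda_p^{-1}\we Y\otimes\lambda^{-1}$. So $u(Y^{C_p})\we uY$ naturally by~\eqref{eq:gysin}, and $Y^{\tCp}=0$ by~\eqref{eq:tate}.

(b) By (a) we may assume that $X$, and hence $X^{C_p}$, is $p$-complete. The cofiber of $X^{C_p}\to X^{\tCp}$ has underlying synthetic spectrum $\cofib(O(X\otimes\lambda_p^{-1})\to O(X))$. Each $\F^iO(X)$ is $p$-complete, as its layers $\F^{i-m}X[2m]$ are $p$-complete with connectivity tending to infinity. The same applies to $X\otimes\lambda_p^{-1}$.

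(c) Let $D_m=\cofib(\lambda^{-m}\to\one)$. For all $Z\in\V$ we have $Z^\bT\we\lim_m(Z\otimes D_m)^\bT$, and $(Z\otimes D_m)^\bT$ preserves colimits in $Z$ by~\eqref{eq:gysin}. So~\eqref{eq:tate} and the projection formula give $(X^{\tCp}\otimes D_m)^\bT\we(X\otimes\rho(p)_*D_m)^{\tT}$, as required.

(d) If $Y$ has weights bounded below, then $\gr^iO(Y)$ is a finite extension of the $\gr^{i-m}Y[2m]$, $m\geq1$. It is thus $p$-complete if $Y$ is, and it vanishes if $Y$ has weights $\geq i$. In particular, $X^{\tT}/\tau$ is $p$-complete.

Fix $i$ and put $\Psi_m(Y)=\gr^iO(Y\otimes\lambda_p^{-m})$. Since $\lim_m(X\otimes\lambda_p^{-m})^\bT=0$, part (c) reduces us to showing that $\lim_m\Psi_m(X)=0$. This spectrum is $p$-complete, so we may replace $X$ by $Y=X/p$.

The map $\one\to\lambda_p\otimes\bZ_\ev/p$ is null. Indeed, by Lemma~\ref{lem:bounds} it is determined by the underlying class in $\mathrm{H}^2(\BS;\bF_p)$, which is the Euler class of the $p$th power of the tautological line bundle. So $\lim_m\Psi_m$ vanishes on all objects of the form $Z\otimes\bZ_\ev/p$.

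Let $J=\fib(\one\to\bZ_\ev)$, which has weights $\geq1$, and let $Y_k=\cofib(Y\otimes J^{\otimes k}\to Y)$. Then $Y_k$ is a finite extension of the objects $X\otimes J^{\otimes j}\otimes\bZ_\ev/p$, so $\lim_m\Psi_m(Y_k)=0$. For fixed $m$ we have $\Psi_m(Y)\we\Psi_m(Y_k)$ when $k\gg0$. Exchanging the two limits completes the proof.
\end{proof}

\begin{proposition}\label{prop:tate}
If $X$ is tame, then $X^{\tCp}$ is admissible, $(X^{\tCp})^\bT/\tau\sleq0$, and $|X^{\tCp}|\we|X|^{\tCp}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tate}, $(X^{\tCp})^\bT/\tau\we\colim_m(X^\wedge_p\otimes\lambda^m)^\bT/\tau$, and this object is $p$-complete. It is $\leq0$ by Lemma~\ref{lem:tame}, hence $\sleq0$. Apply this to the tame objects $X\otimes Q$ and $X\otimes Q\otimes\lambda_p^{-1}$. By the projection formula, $\Phi(Q)=(X\otimes Q)^{\tCp}$ satisfies the hypotheses of Lemma~\ref{lem:criterion}. The last claim is Lemma~\ref{lem:bounds}(c).
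\end{proof}

\section{The universal filtration}

In this section, we construct $\F^\star_\mot$ and prove Theorem~\ref{thm:A}. Algebras are $\bE_1$-algebras unless stated otherwise.

\subsection{Construction}

\begin{construction}\label{const:L}
Let $\mathcal{D}\subseteq\Alg(\V)$ be the full subcategory of effective tame algebras. Inside the presentable $\infty$-category of effective algebras, it is cut out by truncatedness conditions on a set of accessible limit-preserving functors to spectra; see the proof of Lemma~\ref{lem:tame}(c). It is therefore an accessible localization~\cite[5.5.4.17, 5.5.4.18]{htt}.

The functor $|{-}|=\F^0\colon\mathcal{D}\to\Alg(\Sp^{\BS})$ is accessible and preserves limits, so it has a left adjoint $A\mapsto\At$. It also has a fully faithful right adjoint, given by constant filtrations. Hence the left adjoint is fully faithful too, which means that $|\At|\we A$. For connective $A$ we put $\F^\star_\mot A=\At$.
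\end{construction}

\begin{lemma}\label{lem:universal}
If $A$ is connective and $G\in\Alg(\V)$ is admissible, then $\Map(\At,G)\we\Map(A,|G|)$.
\end{lemma}

\begin{proof}
We have $\Map(\At,G)\we\Map(\At,rG)\we\Map(A,\F^0G)$. By Lemma~\ref{lem:bounds}(b), the fiber of $\F^0G\to|G|$ is $(-2)$-truncated. So this map is an equivalence on connective covers.
\end{proof}

\begin{proposition}[Connectivity]\label{prop:connective}
If $A$ is connective and $i\geq0$, then $\F^i\At$ is $(i-1)$-connective and its $p$-completions are $i$-connective. In particular, $\At$ is complete.
\end{proposition}

\begin{proof}
Let $\Sp'\subseteq\Sp$ be generated under colimits and extensions by $\bS$ and the spectra $\bS/p^\infty[-1]$. It is closed under tensor products, and its objects are $(-1)$-connective with connective $p$-completions. Since $\map(\bS/p^\infty[-1],E)\we E^\wedge_p$, it is the connective part of a $t$-structure whose coconnective objects are the strictly $0$-truncated spectra.

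Consider the $t$-structure on effective objects of $\V$ generated by the $\bT(k)[k]\otimes Z$ with $k\geq0$ and $Z\in\Sp'$. If $Y$ is $(-1)$-coconnective, then $\F^iY$ is strictly $(i-1)$-truncated for $i\geq0$. If $X$ is connective, then $\F^iX\in\Sp'[i]$ for $i\geq0$, as one checks on generators. An effective object with both properties vanishes, so the second property characterizes the connective objects. It follows that they contain $\one$ and are closed under tensor products.

The connective cover $H\to\At$ is therefore a map of algebras. It is an equivalence on $\F^0$ because $A\in\Sp'$. Let $Y$ be its cofiber. For $i\geq0$, the spectrum $\gr^iY$ is strictly $(i+1)$-truncated, and $i+1\leq2i+1$. So $Y[-1]$ is tame by Lemma~\ref{lem:tame}(b), and hence so is $H$. The universal property gives a section of $H\to\At$. Thus $\At$ is connective for this $t$-structure.
\end{proof}

\subsection{Multiplicativity}

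Fix a connective $A\in\Alg(\Sp^{\BS})$. The subscript $\bi$ denotes maps of $\At$-bimodules in $\V$. With $I=\fib(\At\otimes\At\to\At)$, every bimodule $N$ gives a fiber sequence
\begin{equation}\label{eq:hh}
\map_\bi(\At,N)\to\F^0(N^\bT)\to\map_\bi(I,N).
\end{equation}

\begin{lemma}\label{lem:derivations}
If $N$ is a tame bimodule and $\F^0N$ is $(-2)$-truncated, then $\map_\bi(I,N)$ is $(-2)$-truncated.
\end{lemma}

\begin{proof}
The hypotheses are stable under desuspension, so it is enough to show that every map $\delta\colon I\to N[1]$ is null. The bimodule $I$ is the cotangent complex of $\At$ \cite[Thms.~7.3.4.13, 7.3.5.1]{ha}. So $\delta$ is a derivation. It defines a square-zero extension $H\to\At$ with fiber $N$, whose sections are the nullhomotopies of $\delta$ \cite[Sec.~7.4.1]{ha}. The algebra $H$ is tame, so $rH\in\mathcal{D}$. The map $\F^0H\to A$ is an equivalence on connective covers. Hence a section exists by the universal property of $\At$.
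\end{proof}

\begin{lemma}[Centralizers]\label{lem:centralizer}
Let $G$ be a tame $\At$-bimodule and let $Z=\bMap_\bi(\At,G)\in\V$. Then $Z$ is admissible and $|Z|\we\bMap_\bi(A,|G|)$.
\end{lemma}

\begin{proof}
Let $N$ be a tame bimodule. The object $(N/\tau)[-3]$ is an extension of $N[-3]$ and $N\{-1\}$, so it is tame. Its $\F^0$ is $(-2)$-truncated by Lemma~\ref{lem:tame}(b). By Lemma~\ref{lem:derivations}, $\map_\bi(I,N/\tau)$ is $1$-truncated. So $\map_\bi(\At,N/\tau)$ is $0$-truncated by~\eqref{eq:hh}. Applying this to each $N^\wedge_p$ shows that it is strictly $0$-truncated.

Put $\Phi(Q)=\bMap_\bi(\At,G\otimes Q)$, and let $\xi$ be $\one\{k\}$ or $\lambda^{-1}\{k\}$ with $k\in\bZ$. If $Q$ is an even complex, then
$$\gr^0(\Phi(Q)\otimes\xi)^\bT\we\map_\bi(\At,(G\otimes Q\otimes\xi)/\tau)$$
is strictly $0$-truncated. By Lemma~\ref{lem:criterion}, $Z$ is admissible.

The bimodule $K=\Gamma G$ is tame, since $K/\tau\we G/\tau$, and $K\leq-2$ by Lemma~\ref{lem:bounds}(b). By Lemma~\ref{lem:derivations} and~\eqref{eq:hh}, $\map_\bi(\At,K\otimes\xi)$ is $(-2)$-truncated for all $\xi$ as above. By~\eqref{eq:gysin}, $\bMap_\bi(\At,K)\leq-1$, so its underlying object vanishes. This object is the fiber of the map from $Z$ to the constant filtration on $\bMap_\bi(A,|G|)$, which proves the second claim.
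\end{proof}

\begin{proposition}\label{prop:multi}
Let $A_1,\ldots,A_k\in\Alg(\Sp^{\BS})$ be connective and let $G\in\Alg(\V)$ be admissible. Then
$$\Map_{\Alg(\V)}(\At_1\otimes\cdots\otimes\At_k,G)\longrightarrow\Map_{\Alg(\Sp^{\BS})}(A_1\otimes\cdots\otimes A_k,|G|)$$
is an equivalence.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ both sides are contractible. The tensor product is effective with connective underlying ring, so we may replace $G$ by $rG$ as in Lemma~\ref{lem:universal}, and thus assume that $G$ is tame.

Restriction to the last factor maps the two sides to $\Map(\At_k,G)\we\Map(A_k,|G|)$. We compare the fibers over a point $f$. By~\cite[Cor.~5.3.1.15, Thm.~5.3.1.30]{ha}, $f$ has a centralizer $Z(f)$. This is an algebra, with underlying object $\bMap_\bi(\At_k,G)$, such that $\Map(H,Z(f))$ is the fiber over $f$ of $\Map(H\otimes\At_k,G)\to\Map(\At_k,G)$ for every algebra $H$. The same holds for $|f|$. By Lemma~\ref{lem:centralizer}, $Z(f)$ is admissible and the canonical map $|Z(f)|\to Z(|f|)$ is an equivalence. The inductive hypothesis for $Z(f)$ now identifies the fibers.
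\end{proof}

\subsection{The Frobenius}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal{L}\subseteq\Alg(\CycSyn_\Pi)$ be the full subcategory of objects whose underlying algebra in $\V$ is $\At$ for a connective $A$. Let $H_1,\ldots,H_k\in\mathcal{L}$, and let $G\in\Alg(\CycSyn_\Pi)$ be tame. By Proposition~\ref{prop:tate}, we can apply Proposition~\ref{prop:multi} to $G$ and to each $G^{\tCp}$. So~\eqref{eq:leq} gives
\begin{equation}\label{eq:multi}
\Map_{\Alg(\CycSyn_\Pi)}(H_1\otimes\cdots\otimes H_k,G)\we\Map_{\Alg(\CycSp_\Pi)}(|H_1|\otimes\cdots\otimes|H_k|,|G|).
\end{equation}
Likewise, $\Map(\At,\At^{\tCp})\we\Map(A,A^{\tCp})$. Hence every connective algebra in $\CycSp_\Pi$ lifts to $\mathcal{L}$.

Regard $\mathcal{L}$ as a full suboperad of the symmetric monoidal $\infty$-category $\Alg(\CycSyn_\Pi)$. The map of $\infty$-operads from $\mathcal{L}$ to the connective algebras in $\CycSp_\Pi$ is essentially surjective, and it is an equivalence on multimapping spaces by~\eqref{eq:multi}. It is thus an equivalence. Its inverse is a lax symmetric monoidal functor $\F^\star_\mot$ to $\Alg(\CycSyn_\Pi)$.

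By Dunn additivity~\cite[Thm.~5.1.2.2]{ha}, $\bE_n$-algebras are $\bE_{n-1}$-algebras in algebras. So $\F^\star_\mot$ induces a lax symmetric monoidal functor on $\bE_n$-algebras, compatibly with changing $n$ and $\Pi$. The space of maps between two algebras over an $\infty$-operad is naturally a limit of products of multimapping spaces from the source to the target. Hence~\eqref{eq:multi} gives the universal property for all $n$. Full faithfulness follows by taking $G=\F^\star_\mot A'$, and completeness is Proposition~\ref{prop:connective}.
\end{proof}

\begin{remark}[Completion]\label{rem:completion}
By Proposition~\ref{prop:connective} and Lemma~\ref{lem:tate}, $\At^{\tCp}\we(\At^\wedge_p)^{\tCp}$ is $p$-complete. So $\varphi_p$ extends uniquely to $\At^\wedge_p$, which becomes a tame $\bE_n$-algebra in $\CycSyn$ lifting $A^\wedge_p$. If $G$ is $p$-complete and the $\F^iG$ are uniformly bounded below, then $G^{\tCp}$ is $p$-complete too. In that case, cyclotomic algebra maps $\At^\wedge_p\to G$ are the same as cyclotomic algebra maps $\At\to G$.
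\end{remark}

\begin{variant}[Modules]\label{var:modules}
Let $A$ be a connective algebra in $\CycSp_\Pi$. There is a fully faithful functor $M\mapsto\widetilde M$ from connective left $A$-modules in $\CycSp_\Pi$ to effective tame left $\At$-modules in $\CycSyn_\Pi$, with $\Map(\widetilde M,N)\we\Map(M,|N|)$ for all tame $N$.

Indeed, Construction~\ref{const:L}, Lemma~\ref{lem:universal}, and Proposition~\ref{prop:connective} apply to $\At$-modules in $\V$ with the same proofs. For the last one, connective covers of modules are modules because $\At$ is connective. The Frobenius of $M$ lifts uniquely because $\widetilde M^{\tCp}$, an $\At$-module through $\varphi_p$, is admissible. The mapping property follows from the analogue of~\eqref{eq:leq}. Taking $A=\bS$ embeds all connective cyclotomic spectra into $\CycSyn_\Pi$.
\end{variant}

\section{Comparison to the even filtration}

In this section, we give a criterion for $\F^\star_\mot A$ to be the even filtration, verify it for $\THH$ of chromatically quasisyntomic $\bE_2$-rings, and give counterexamples.

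\subsection{Cellular envelopes}

Let $A$ be a connective $\bE_n$-ring with $S^1$-action. We first record what remains of the universal property after forgetting the action.

\begin{lemma}\label{lem:noneq}
\begin{enumerate}
\item[{\em (a)}] If $G$ is an effective synthetic $\bE_n$-algebra with $G/\tau\sleq0$, then $\Map(u\At,G)\we\Map(A,|G|)$, where both sides are non-equivariant $\bE_n$-algebra maps.
\item[{\em (b)}] If $D\sleq-2$ is a $u\At$-bimodule in $\SynSp$, then $\map_\bi(u\At,D)$ is $(-2)$-truncated.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E\in\SynSp$ is effective and $E/\tau\sleq0$, then $E\otimes\bT^\vee$ is tame, because $(E\otimes\bT^\vee\otimes\MU_\ev)^\bT\we E\otimes\MU_\ev$. Part (a) follows by adjunction from Theorem~\ref{thm:A} with $\Pi=\emptyset$.

For (b), take $E=r(D[-1])$. Then $E/\tau\sleq0$, and $\F^0(E\otimes\bT^\vee)\we\F^0E\oplus\F^1E[-1]$ is $(-2)$-truncated. As $I$ is effective, $\map_\bi(uI,D[-1])\we\map_\bi(I,E\otimes\bT^\vee)$, which is $(-2)$-truncated by Lemma~\ref{lem:derivations}. Finally, $\map_\bi(u\At,D)$ is an extension of this spectrum and $\F^0D$.
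\end{proof}

\begin{lemma}\label{lem:peven}
If $M$ is a homologically even $A$-module and $M^\wedge_p$ is even, then $(\F^\star_{\ev/A}M)^\wedge_p\we\tau_{\geq2\star}(M^\wedge_p)$.
\end{lemma}

\begin{proof}
The odd homotopy sheaves of $M$ vanish, so $\F^\star_{\ev/A}$ preserves the cofiber sequence $M\to M^\wedge_p\to M^\wedge_p/M$. Multiplication by $p$ is invertible on the last term and hence on its filtration. Now use (E2).
\end{proof}

\begin{definition}[Cellular envelopes]
A {\bfseries cellular envelope} of $A$ is a left $(A\otimes\MU)$-module $M=\colim_kM_k$ in $\Sp^{\BS}$ such that $M_0=A\otimes\MU$ and, for $k\geq1$, the equivariant module $M_k/M_{k-1}$ is a direct sum of modules $(A\otimes\MU)[2w]$ with $w\geq k$.
\end{definition}

\begin{theorem}[Comparison]\label{thm:comparison}
Let $M$ be a cellular envelope of $A$. Assume that either
\begin{enumerate}
\item[{\em (i)}] $M^\wedge_p$ is even, and $(-)^\wedge$ denotes $p$-completion, or
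\item[{\em (ii)}] $M$ and all of its $p$-completions are even, and $(-)^\wedge$ denotes the identity.
\end{enumerate}
Let $G=(\F^\star_\ev A)^\wedge$. Then $G/\tau\sleq0$, and the unique map $f\colon u\At\to G$ of synthetic $\bE_n$-algebras lifting $A\to A^\wedge$ induces an equivalence $u\At^\wedge\we G$.
\end{theorem}

\begin{proof}
Put $G_0=\F^\star_\ev A$ and $Y_0=\F^\star_{\ev/A}M$. By (E4), $M$ and $M/A$ are homologically even. By (E2) or Lemma~\ref{lem:peven}, $Y_0^\wedge\we\tau_{\geq2\star}(M^\wedge)$.

\emph{Step 1: the map $f$.} By (E3) and (E4), $\pi_{2i}\gr^iG_0\to\pi_{2i}\gr^iY_0$ is injective. If $M^\wedge_p$ is even, then
$$\mathrm{Hom}(\bZ/p^\infty,\pi_{2i}\gr^iY_0)\cong\pi_{2i+1}(\gr^iY_0)^\wedge_p=0.$$
The same vanishing then holds for $G_0$, so $G/\tau\sleq0$. Lemma~\ref{lem:noneq}(a) provides $f$.

\emph{Step 2: lifting the envelope.} We lift $M_k$ to an $(\At\otimes\MU_\ev)$-module $N_k$ in $\V$, with one cell $(\At\otimes\MU_\ev)\{w\}$ for each cell $(A\otimes\MU)[2w]$. Start with $N_0=\At\otimes\MU_\ev$ and suppose that $N_{k-1}$ has been constructed. By Lemma~\ref{lem:tame}, $N_{k-1}^\bT/\tau\leq0$ and $N_{k-1}/\tau\leq1$. By Lemma~\ref{lem:bounds}, the map $\F^w(N_{k-1}^\bT)\to M_{k-1}^{\hS}$ has $(2w-3)$-truncated fiber, so it is surjective on $\pi_{2w-1}$. Thus the attaching maps lift, which defines $N_k$.

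Let $N=u(\colim_kN_k)$. Each $\gr^iN$ involves only $N_0,\ldots,N_i$. Strict truncatedness is preserved by sums and extensions, so $N/\tau\sleq1$.

\emph{Step 3: base change.} Call a $G$-module cellular if it is built from the $G\{w\}$ by sums, extensions, and sequential colimits. If $X$ and $X'$ are cellular, then $X'/\tau\leq0$. Hence $\Gamma X'\leq-3$, and $\map_G(X,\Gamma X')$ is $(-3)$-truncated. So $|{-}|$ is fully faithful on cellular modules.

Both $G\otimes_{u\At}N$ and, by (E4), $G\otimes_{G_0}Y_0$ are cellular lifts of $A^\wedge\otimes_AM$. They are therefore equivalent, and
$$Y:=(G\otimes_{u\At}N)^\wedge\we\tau_{\geq2\star}(M^\wedge).$$
In particular, the filtered spectrum $Y$ is built by colimits and extensions from the filtered spheres $\bS\{w\}$. Since $Y$ is an $\MU_\ev$-module, the bar resolution builds it from the $\MU_\ev\{w\}$. Hence the synthetic spectrum $Y$ is built by colimits and extensions from the $\bS_\ev\{w\}$.

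\emph{Step 4: the map $N^\wedge\to Y$ is an equivalence.} Its fiber $C$ is an effective $u\At$-module with $|C|=0$ and $C/\tau\sleq1$. By Lemma~\ref{lem:bounds}(b), $C\sleq-2$. By Step~3, the bimodule $D=\bMap_{\bS_\ev}(Y,C)$ satisfies $D\sleq-2$. Lemma~\ref{lem:noneq}(b) shows that
$$\map_{u\At}(Y,C)\we\map_\bi(u\At,D)$$
is $(-2)$-truncated. So the boundary map $Y\to C[1]$ is null, and $C$ is a retract of the $u\At$-module $N^\wedge$. But $N$ is built from the $u\At\{w\}$, so $\map_{u\At}(N^\wedge,C)\we\map_{u\At}(N,C)$ is $(-2)$-truncated. The retraction is thus null, and $C=0$.

\emph{Step 5: conclusion.} Let $K=\cofib(f)/p$ in case (i) and $K=\cofib(f)$ in case (ii). This is an effective right $u\At$-module with $\F^0K=0$, and $K\otimes_{u\At}N=0$ by Step~4. The cofiber of $u\At\to N$ is built from cells of positive weight. So if $K$ has weights $\geq w$, then $\gr^wK\we\gr^w(K\otimes_{u\At}N)=0$. By induction all graded pieces of $K$ vanish, and hence $K=0$.
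\end{proof}

\begin{example}
If $A$ and its $p$-completions are even, we can take $M=A\otimes\MU$. So $\F^\star_\mot A\we\tau_{\geq2\star}A$.
\end{example}

\subsection{Topological Hochschild homology}\label{sec:thh}

\begin{definition}[Chromatically quasisyntomic rings]\label{def:cqsyn}
Let $R$ be a connective $\bE_2$-ring such that $\MU_*R$ is even, and hence a commutative ring. Following~\cite{hrw} and~\cite[Def.~3.24]{ar}, we call $R$ {\bfseries chromatically $p$-quasisyntomic} if $\MU_*R$ has bounded $p$-power torsion and its cotangent complex over $\bZ$ has $p$-complete Tor-amplitude in $[0,1]$. We call $R$ {\bfseries chromatically quasisyntomic} if $\MU_*R$ has bounded $p$-power torsion for all $p$ and this cotangent complex has Tor-amplitude in $[0,1]$.
\end{definition}

\begin{construction}[Polynomial algebras]
For $m\geq0$, let $\MU[x]$ be the Thom spectrum of the pullback of $\bZ\times\mathrm{BU}\to\bZ$ along $m\colon\bN\to\bZ$. It is an $\bN$-graded $\bE_\infty$-$\MU$-algebra with homotopy ring $\MU_*[x]$, where $x$ has degree $2m$ and grading $1$. A {\bfseries polynomial algebra} is a possibly infinite tensor product $P=\bigotimes_s\MU[x_s]$ of these over $\MU$.
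\end{construction}

The next lemma is a known kind of argument with even $\bE_2$-cells; see~\cite{rotation,hw} and~\cite[App.~B]{wagner}. We include a proof in the form we need.

\begin{lemma}\label{lem:e2}
Let $P$ be a polynomial algebra and $E$ an even $\bE_2$-$\MU$-algebra. Any choice of images of the $x_s$ in $\pi_*E$, of the correct degrees, is realized by a map $P\to E$ of $\bE_2$-$\MU$-algebras.
\end{lemma}

\begin{proof}
Give $P$ the total grading, with components $P_k$. We construct graded $\bE_2$-$\MU$-algebras $P^{(k)}\to P$ which are equivalences in gradings $\leq k$. Set $P^{(0)}=\MU$ and $C_k=\cofib(P^{(k-1)}_k\to P_k)$. Obtain $P^{(k)}$ from $P^{(k-1)}$ by coning off $C_k[-1]$, in grading $k$, in $\bE_2$-algebras. Then $P=\colim_kP^{(k)}$, and the module of $\bE_2$-indecomposables of $P$ is $\bigoplus_kC_k$.

By~\cite[Thm.~1.3]{bm-en}, the double suspension of this module is the augmentation ideal of the two-fold bar construction of $P$. For one variable, the first bar construction has exterior homotopy on a class of odd degree. So the Tor spectral sequence shows that the second is a free $\MU$-module on even generators. The same follows for $P$ by taking tensor products. Thus each $C_k$ is a retract of a free $\MU$-module on even generators.

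The algebra $P^{(1)}$ is free on the $x_s$, so our choice defines a map $P^{(1)}\to E$. The obstruction to extending from $P^{(k-1)}$ to $P^{(k)}$ is an $\MU$-linear map $C_k[-1]\to E$, which is null since $E$ is even.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $P$ be a polynomial algebra and $B=\THH(P/\MU)$. As an $S^1$-equivariant $B$-module, $P$ is the colimit of a sequence $B=Q_0\to Q_1\to\cdots$ in which $Q_k/Q_{k-1}$ is a sum of modules $B[2w]$ with $w\geq k$.
\end{lemma}

\begin{proof}
Suppose first that $P=\MU[x]$ with $|x|=2m$. Then $\pi_*B$ is free over $\pi_*P$ on $1$ and a class of degree $2m+1$. We construct equivariant $B$-modules $P=K_0\to K_1\to\cdots$ such that $\pi_*K_k$ is free over $\pi_*P$ on one class of degree $k(2m+2)$.

Since $K_k$ is even, its generator lifts to $K_k^{\hS}$. This gives an equivariant map $B[k(2m+2)]\to K_k$. It is surjective on homotopy groups, with kernel the part of odd degree. So its cofiber $K_{k+1}$ has the required form. The colimit of the $K_k$ vanishes by connectivity. Thus the modules $Q_k=\fib(P\to K_{k+1})$ have colimit $P$ and layers $B[k(2m+2)]$.

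In general, take the tensor product of these filtrations. Its $k$th layer is the sum of the $B[\sum_sk_s(|x_s|+2)]$ over the finitely supported families $(k_s)$ of natural numbers with sum $k$.
\end{proof}

\begin{proposition}\label{prop:envelope}
If $R$ is a chromatically $p$-quasisyntomic $\bE_2$-ring, then $\THH(R)$ has a cellular envelope satisfying condition {\em (i)} of Theorem~\ref{thm:comparison}. If $R$ is chromatically quasisyntomic, it has one satisfying {\em (ii)}.
\end{proposition}

\begin{proof}
Put $E=R\otimes\MU$. By Lemma~\ref{lem:e2}, there is a map $P\to E$ of $\bE_2$-$\MU$-algebras from a polynomial algebra which is surjective on homotopy groups. It induces an equivariant $\bE_1$-map $B=\THH(P/\MU)\to\THH(E/\MU)\we\THH(R)\otimes\MU$. By Lemma~\ref{lem:koszul},
$$M=\THH(E/\MU)\otimes_BP$$
is a cellular envelope.

To prove evenness, we follow~\cite[Sec.~4.2]{hrw}. Replace $\MU$, $P$, and $E$ in the formula for $M$ by their double-speed Whitehead towers. This gives a filtration on $M$ whose $w$th term is $2w$-connective and whose $0$th term is $M$. Shifting weight $w$ by $-2w$ is a symmetric monoidal autoequivalence of graded $\bZ$-modules~\cite[Sec.~3.3]{raksit}. After this shift, the associated graded algebras of the three towers are the discrete commutative rings $\MU_*$, $P_*$, and $E_*$. Their $\bE_2$-structures, and the maps between them, are determined by the ordinary ring structures. Hence
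$$\bigoplus_w\gr^wM[-2w]\we\HH(E_*/\MU_*)\otimes_{\HH(P_*/\MU_*)}P_*\we\HH(E_*/P_*).$$

The HKR filtration on the right has graded pieces $\Gamma^j(L[-1])[2j]$, where $L$ is the cotangent complex of $P_*\to E_*$ and $\Gamma^j$ denotes derived divided powers. The ring $P_*$ is polynomial over $\bZ$ and surjects onto $E_*$. So the transitivity sequence shows that $L[-1]$ is $p$-completely flat over $E_*$, and then so are its divided powers. As $E_*$ has bounded $p$-power torsion, their $p$-completions are discrete~\cite[Lem.~4.7]{bms2}. Both filtrations are finite in each range of degrees, so $M^\wedge_p$ is even.

If $R$ is chromatically quasisyntomic, this applies to every $p$. Moreover $L[-1]$ is then flat, so $M$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $A=\THH(R)$, and let $(-)^\wedge$ be $p$-completion or the identity according to the case. Part (a) follows from Theorem~\ref{thm:comparison} and Proposition~\ref{prop:envelope}. The equivalence is natural because it comes from Lemma~\ref{lem:noneq}(a), which does not involve the envelope.

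For (b), a lift consists of a cyclotomic synthetic $\bE_n$-algebra $G$, a cyclotomic equivalence $\alpha\colon|G|\we A^\wedge$, and an equivalence $\beta\colon uG\we(\F^\star_\ev A)^\wedge$ of synthetic $\bE_n$-algebras over $\alpha$. By (a), $\At^\wedge$ is a lift. Every lift $G$ is tame, since $G/\tau\sleq0$. So Theorem~\ref{thm:A} and Remark~\ref{rem:completion} give a contractible space of maps $\At^\wedge\to G$ compatible with $\alpha$. These maps are equivalences by Theorem~\ref{thm:comparison}. Thus the pairs $(G,\alpha)$ which admit a $\beta$ form a contractible space. For such a pair, the space of choices of $\beta$ is contractible by Lemma~\ref{lem:noneq}(a).

For (c), it is enough by (b) to identify $(\F^\star_\ev A)^\wedge_p$ with the filtration used in~\cite{ar}. This is the filtration of~\cite{hrw}, which for discrete rings agrees with that of~\cite{bms2} by~\cite[Sec.~5]{hrw}. By~\cite[Sec.~4.2]{hrw}, it is $\Tot\tau_{\geq2\star}((E^\bullet)^\wedge_p)$, where $E^\bullet$ is the \v{C}ech nerve of an evenly faithfully flat map $A\to\THH(R\otimes\MU/S)$ of connective $\bE_\infty$-rings, and each $(E^k)^\wedge_p$ is even. Such a map is faithfully even flat in the sense of~\cite{pst}. By~\cite[Thm.~1.4]{pst}, the map $\F^\star_\ev A\to\Tot\F^\star_\ev E^\bullet$ is then an equivalence on graded pieces. Both sides are complete by (E3), so it is an equivalence. Now complete at $p$ and apply Lemma~\ref{lem:peven} to each $E^k$.
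\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $A=\THH(R)$, and suppose that $\F^\star_\ev A$ or its $p$-completion has a $\bT$-action lifting the circle action. In either case the $p$-completion has one. Let $\omega\in\pi_{2k-1}A$. By (E3), $A/\F^k_\ev A$ is $(2k-2)$-truncated, so $\omega$ lifts to $\F^k_\ev A$. The fundamental class $d$ of the circle lies in $\pi_1\F^1\bT$, so $d\omega\in\pi_{2k}A^\wedge_p$ lifts to $(\F^{k+1}_\ev A)^\wedge_p$. By (E1) and (E2), $d\omega$ therefore vanishes in $\pi_{2k}E^\wedge_p$ for every map $A\to E$ to an even $\bE_1$-ring. We find $\omega$ and $E$ for which it does not.

For $R=\bZ[S^1]$, let $\omega$ be a generator of $\pi_1R$ and take $E=\bZ\otimes_R\HH(R/\bZ)\we\bZ[\BS]$. Then $d\omega$ maps to a generator of $\pi_2E\cong\bZ$.

Now let $R=\bZ[x,y]/(x,y)^2$. This is the algebra of a pointed monoid, so $R\we\bZ\otimes R'$ for an $\bE_\infty$-ring $R'$. Hence the equivariant map $\THH(R)\to\HH(R/\bZ)\we\bZ\otimes\THH(R')$ is surjective on homotopy groups. Let $\omega\in\pi_3A$ lift the Hochschild cycle $x\otimes x\otimes y\otimes y$.

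The normalized Hochschild complex of $R$ with coefficients in $\bZ=R/(x,y)$ has zero differential. It is the shuffle algebra $H$ on two letters $x,y$ of degree $1$. Let $E$ be the quotient of $H$ by the ideal generated by the elements of odd degree. The maps of differential graded algebras give an $\bE_1$-map $A\to E$, and $E$ is even. By the formula for Connes' operator, $d\omega$ maps in $H_4$ to
$$\pm\big([x|x|y|y]-[x|y|y|x]+[y|y|x|x]-[y|x|x|y]\big).$$
Let $\ell\colon H_4\to\bZ$ be the coefficient of $[x|x|y|y]$. The kernel of $H_4\to E_4$ is spanned by shuffle products of a letter and a word of length $3$. Only $[x]\cdot[x|y|y]$ and $[y]\cdot[x|x|y]$ could involve $[x|x|y|y]$, and in each it occurs twice with opposite signs. So $\ell$ factors through $E_4$, and $\ell(d\omega)=\pm1$. Thus $d\omega$ is nonzero in $\pi_4E^\wedge_p$ for every $p$.
\end{proof}

\begin{example}[Connectivity is needed]\label{ex:nonconnective}
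Suppose that $\F^\star_\mot$ is extended to a functorial lift $A\mapsto\At\in\Alg(\V)$ of all $\bE_1$-rings with $S^1$-action, giving the double-speed Whitehead tower on even rings with finitely generated homotopy groups. We show that some Frobenius does not lift.

The $\bE_1$-$\bZ$-algebra $\bZ^{\hS}$ is free on a class $t$ of degree $-2$. So it has a module with homotopy $\bZ/p^m$ in degree $-2m$ for $m\geq1$, and zero otherwise, on which $t$ is injective. This module is $t$-complete, so by~\cite[Thm.~7.35]{mnn} it is $E^{\hS}$ for a $\bZ$-module $E$ with $S^1$-action. Then $E$ is even with finite homotopy groups, and $\pi_*E^{\tS}=(\bZ/p^\infty)[t^{\pm1}]$. By Lemma~\ref{lem:tate}(c) and its proof, $(E^{\tCp})^{\hS}\we(E^{\tS})^\wedge_p$ and $E^{\tCp}\we E^{\tS}/p$. Hence there is an equivariant $\bZ$-linear map $\varphi\colon\bZ[1]\to E^{\tCp}$ which is nonzero on $\pi_1$.

Extend $\varphi$ by zero on $E$, and form the cyclotomic trivial square-zero extension $A=\bZ\oplus\bZ[1]\oplus E$ of $\bZ^{\mathrm{triv}}$. The generator $\varepsilon$ of $\pi_1\bZ[1]$ is a homotopy fixed point, so it lifts to $\F^1_\mot(\bZ\oplus\bZ[1])$ by Lemmas~\ref{lem:tame}(a) and~\ref{lem:bounds}. Let $X$ be the lift of $\bZ\oplus E$. If the Frobenius of $A$ lifted, then functoriality for $\bZ\oplus\bZ[1]\to A\to\bZ\oplus E$ would lift $\varphi(\varepsilon)$ to $\pi_1\F^1(X^{\tCp})$. But the towers of Construction~\ref{const:spheres} for $X$ and its twists have even, $2$-connective layers on $\F^1$. So $\F^1(X^{\tCp})$ is $2$-connective by~\eqref{eq:gysin} and~\eqref{eq:tate}, a contradiction.
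\end{example}

\section{Bounds on syntomic cohomology}

For $Y\in\V$, write $\Theta(Y)=(Y^{\tCp})^\bT$. The synthetic topological cyclic homology of $X\in\CycSyn$ is $\TC(X)=\fib(\can-\varphi_p^\bT\colon X^\bT\to\Theta(X))$ \cite[Def.~3.5]{ar}. The lower bound in the next proposition is obtained in~\cite[Sec.~5.1]{ar} by means of synthetic $\mathrm{TR}$. We give a direct version of that argument.

\begin{proposition}\label{prop:tc}
Let $X\in\CycSyn$ be $p$-complete, effective, and tame, with $\F^iX$ $i$-connective for all $i$. Then $\TC(X)$ is complete and $|\TC(X)|\we\TC(|X|;\bZ_p)$. The spectrum $\gr^i\TC(X)$ vanishes for $i<0$ and has homotopy in degrees $[i-1,2i]$ for $i\geq0$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:tame}(a) and Proposition~\ref{prop:tate}. By Lemma~\ref{lem:bounds}(c), applied to $X$ and $X^{\tCp}$, the underlying spectrum is given by the formula of~\cite{ns} for $\TC(|X|;\bZ_p)$. Fixed points preserve completeness, and the $C_p$-orbits of $X$ are complete by connectivity~\cite[Lem.~2.75]{ar}. So $\TC(X)$ is complete.

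For the lower bound, put $\xi_{-1}=\one$ and $\xi_m=\lambda_{p^m}^{-1}$ for $m\geq0$. Let $\xi_0\to\xi_{-1}$ be dual to $\one\to\lambda$, and let $\xi_{m+1}\to\xi_m$ be dual to $\rho(p^m)_*(\lambda\to\lambda_p)$. By the projection formula, $\varphi_p$ induces maps
$$(X\otimes\xi_m)^\bT\to(X^{\tCp}\otimes\xi_m)^\bT\we\Theta(X\otimes\xi_{m+1})\qquad(m\geq0),$$
compatible with each other and with $\varphi_p^\bT$. Let $\psi_m$ be the composite with $\Theta(X\otimes\xi_{m+1})\to\Theta(X\otimes\xi_m)$, and let $\psi_{-1}=\varphi_p^\bT$. We obtain a tower
$$T_m=\fib\big(\can-\psi_m\colon(X\otimes\xi_m)^\bT\to\Theta(X\otimes\xi_m)\big),\qquad T_{-1}=\TC(X).$$
For $m\geq0$, the map $u\xi_{m+1}\to u\xi_m$ is multiplication by $p$. Since $X$ and $X^{\tCp}$ are $p$-complete, $\lim_mT_m=0$.

We compute the layers. The map $\Theta(X\otimes\xi_0)\to\Theta(X)$ is an equivalence, so $T_{-1}/T_0\we uX$ by~\eqref{eq:gysin}. For $m\geq0$, put $Y_m=X\otimes\cofib(\xi_{m+1}\to\xi_m)$, so that $uY_m\we(uX/p)\{-1\}$. The map $\psi$ factors through the shifted tower, so it is null on these layers. Hence $T_m/T_{m+1}\we\fib(\can\colon Y_m^\bT\to\Theta(Y_m))$. By Lemma~\ref{lem:tate}(d), its $i$th graded piece is $\gr^iO(Y_m)[-1]$. This is a finite extension of the spectra $\gr^{i-j}(X/p)[2j-1]$, $j\geq0$.

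So $\gr^i$ of every layer is $(i-1)$-connective, and it vanishes if $i<0$. The same holds for $\gr^i\TC(X)\we\lim_m\gr^i(T_{-1}/T_m)$, because the transition maps are surjective on $\pi_{i-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Proposition~\ref{prop:connective} and Remark~\ref{rem:completion}, we can apply Proposition~\ref{prop:tc} to $X=(\F^\star_\mot A)^\wedge_p$. The graded pieces are $p$-complete modules over $\gr^0\bS_\ev=\bZ$, so they lie in $\mathrm{D}(\bZ_p)$.
\end{proof}

The same proof applies to the modules of Variant~\ref{var:modules}. If $A=\THH(R)$ for a chromatically $p$-quasisyntomic $\bE_\infty$-ring $R$, then the filtration of Corollary~\ref{cor:D} is that of~\cite{bms2,hrw}, by Theorem~\ref{thm:B}(c) and~\cite[Thms.~3.27, 3.29]{ar}.

\small
\begin{thebibliography}{99}

\bibitem{angelini-knoll} G.~Angelini-Knoll, \emph{Syntomic cohomology of truncated Brown--Peterson spectra}, arXiv:2602.14380.

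\bibitem{annala-pst} T.~Annala and P.~Pstr\k{a}gowski, \emph{On the circle-equivariant cellular Tate filtration}, arXiv:2608.09426.

\bibitem{ammn} B.~Antieau, A.~Mathew, M.~Morrow, and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem{ar} B.~Antieau and N.~Riggenbach, \emph{Cyclotomic synthetic spectra}, arXiv:2411.19929.

\bibitem{bm-en} M.~Basterra and M.~A. Mandell, \emph{Homology of $E_n$ ring spectra and iterated THH}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{bm-bp} M.~Basterra and M.~A. Mandell, \emph{The multiplication on BP}, J. Topol. \textbf{6} (2013).

\bibitem{bms2} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019).

\bibitem{hrw} J.~Hahn, A.~Raksit, and D.~Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

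\bibitem{hw} J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. \textbf{196} (2022).

\bibitem{htt} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{rotation} J.~Lurie, \emph{Rotation invariance in algebraic K-theory}, preprint, 2015.

\bibitem{ha} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{mnn} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem{ns} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem{pst} P.~Pstr\k{a}gowski, \emph{Perfect even modules and the even filtration}, arXiv:2304.04685.

\bibitem{raksit} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem{wagner} F.~Wagner, \emph{$q$-de Rham cohomology and topological Hochschild homology over $\mathrm{ku}$}, arXiv:2510.06057.

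\end{thebibliography}

\end{document}
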